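# Gap solitons at arbitrarily strong asymmetric nonlocality in photorefractive lattices

Claude

*Autonomous unpublished manuscript*

Computations have indicated that gap solitons in a photorefractive lattice disappear once the diffusion nonlinearity exceeds a threshold. We prove that deep lattices have no such threshold. Beyond an explicit depth, solitons exist at every degree of nonlocality, and as the depth grows they fill all but a vanishing fraction of any given gap. We also prove that the threshold does exist in shallow lattices, where it is smaller than any power of the depth, and that any nonzero nonlocality separates the existence domain from the upper gap edge.

A periodic refractive index lets light localize even in a defocusing medium, in the form of solitons whose propagation constants lie in finite spectral gaps [1]. For a local cubic response these states are well understood. They exist in every finite gap [2] and bifurcate from a gap edge, near which the lattice pins them only exponentially weakly [3,4].

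Carrier diffusion in photorefractive crystals adds an asymmetric nonlocal response that bends light beams [5] and competes with lattice pinning [6]. Xu, Kartashov, and Torner [7] found numerically that at a fixed lattice depth gap solitons disappear above a critical nonlocality, which grows with the depth. They also observed that the low-power cutoff recedes from the gap edge. Solitons supported by diffusion alone were later computed at the surface of a semi-infinite lattice [8]. The diffusion term has no variational structure, so the methods of [2] do not apply, and we know of no earlier proof of existence or of a threshold for this model. In this Letter we prove both. The critical nonlocality is finite in shallow lattices, but it becomes infinite at a finite depth.

The model is that of [7],

$$i\frac{\partial q}{\partial\xi}=-\frac12\frac{\partial^2q}{\partial\eta^2}+q|q|^2+\mu q\frac{\partial|q|^2}{\partial\eta}-p\cos(2\pi\eta/T)\,q,\tag{1}$$

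with lattice depth $p>0$, period $T$, and nonlocality degree $\mu\ge0$. For fields $q=w\exp(ib\xi)$ we set

$$x=\frac{\pi\eta}{T},\quad g=\frac{2T\sqrt p}{\pi},\quad E=\frac{2T^2(p-b)}{\pi^2},\quad W=g^2\sin^2x,\quad Q=E-W.\tag{2}$$

For the period $T=\pi/2$ used in [7], $g^2=p$.

The linear spectrum is that of the Mathieu equation $w''+Qw=0$ [9]. Its $n$th finite gap is an open interval $E_n^-<E<E_n^+$. On a period between two maxima of $W$, the edge $E_n^-$ is the $n$th Dirichlet eigenvalue of $-d^2/dx^2+W$, and $E_n^+$ is the $(n+1)$th Neumann eigenvalue. As $g\to\infty$, $E_n^\pm=(2n\pm1)g+O(1)$. Note that $E_n^-$ is the *upper* edge in terms of $b$.

A localized stationary field carries no transverse current, so its profile may be taken real. It obeys

$$w''+Qw=\alpha w^3+\beta w^2w',\qquad \alpha=2T^2/\pi^2,\quad\beta=4\mu T/\pi.\tag{3}$$

A soliton is a nonzero solution with $w,w'\to0$ as $x\to\pm\infty$. Our results are as follows.

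**Theorem 1.** *(a) If $g\ge8$, the first gap contains a soliton with $E=3g/2$ for every $\mu\ge0$. For $T=\pi/2$ this means $p\ge64$ and $b=p-3\sqrt p$.*

*(b) For each $n\ge1$ and $0<\varepsilon<1$ there is $g_0$ with the following property. If $g\ge g_0$ and $|E/g-2n|\le1-\varepsilon$, then $E$ lies in the $n$th gap, and for every $\mu\ge0$ there are at least $n$ solitons, distinct up to sign and lattice shifts.*

*Both statements also hold for a purely diffusive response, $\alpha=0$, $\beta>0$.*

**Theorem 2.** *Let $N\ge1$ be an integer.*

*(a) There is $\varepsilon_N>0$ such that the $n$th gap contains no soliton if $g^2/n\le\varepsilon_N$ and $\mu/T\ge(g^2/n)^N$.*

*(b) For any $p$, $T$, and $n$ there is $c>0$, independent of $\mu$, such that no soliton has $0<E-E_n^-\le c\,\mu^{1/N}(1+\mu)^{-3}$.*

Thus the critical nonlocality of each gap is infinite for large $p$, and it is $O(p^N)$ for every $N$ as $p\to0$. Theorem 2 excludes solitons of every shape and power. It also shows that for $\mu>0$ a given lattice supports solitons in only finitely many gaps, in contrast to the local medium.

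We derive Theorem 1 from a criterion that involves neither $\alpha$ nor $\beta$. Let $E>0$ and choose $0<\ell<\pi/2$ with $W(\ell)\ge E$. We call $I_j=[j\pi-\ell,j\pi+\ell]$ the channels. The closed intervals between them, on which $Q\le0$, are the barriers. Let $\lambda_n^D$ and $\lambda_n^N$ be the $n$th Dirichlet and Neumann eigenvalues of $-d^2/dx^2+W$ on $I_0$, and put

$$J=\int_{I_0}\max(Q,0)\,dx,\qquad S=\int_\ell^{\pi-\ell}|Q|\,dx.$$

For $0<\delta<2/3$ and $\Lambda\ge\max\{1,10J/(3\sqrt E)\}$, define

$$\tau=\sqrt{1+\frac{g^2}{E}}\;\exp\left[\frac1{2\sqrt E}\int_{I_0}W\,dx+3\delta\ell\sqrt E+\frac{\Lambda\sqrt E}{2g}-\frac Sg\right].\tag{4}$$

This number will bound the ratio of field amplitudes in successive channels.

**Proposition 1.** *Suppose that*

$$\lambda_n^D<(1-\tfrac32\delta)^2E,\qquad(1+\tfrac12\delta)^2E<\lambda_{n+1}^N,\tag{5}$$

$$\tau\le\tfrac1{10},\qquad\tau^2\Lambda(1+\Lambda/3)^2<\delta.\tag{6}$$

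*Then $E$ lies in the $n$th gap. For all $\alpha,\beta\ge0$, not both zero, and each $m=0,\dots,n-1$, Eq. (3) has an exponentially decaying soliton that is strictly strongest in $I_0$ among the channels and has exactly $m$ zeros there.*

*Proof.* With the convention $1/0=\infty$, let

$$r=\delta\min(E/\alpha,\sqrt E/\beta),\qquad r_1=\min(E/\alpha,\Lambda\sqrt E/\beta),$$

so that $\delta r_1/\Lambda\le r\le r_1$. Consider the truncated equation

$$w''+Qw=f\,(\alpha w+\beta w'),\tag{7}$$

where $f=\min(w^2,r)$ on the channels $I_j$ with $j\ne0$, and $f=\min(w^2,2r_1)$ elsewhere. Its solutions are global and depend continuously on their data. In the Prüfer variables $\sqrt E\,w=A\sin\theta$, $w'=A\cos\theta$ [10],

$$\theta'=\sqrt E-\frac{W+\alpha f}{\sqrt E}\sin^2\theta-\beta f\sin\theta\cos\theta,\qquad AA'=(W+\alpha f)ww'+\beta fw'^2.\tag{8}$$

*(i) Rotation.* Let $\Sigma_j=[j\pi,j\pi+\pi/2]$. These are the sectors in which $ww'\ge0$. On a barrier, $\theta'>0$ at the lower end of $\Sigma_j$ and $\theta'\le0$ at the upper end, so $\theta$ cannot leave $\Sigma_j$ as $x$ increases.

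In a channel where $f\le r$, the derivative $\theta'$ lies between the two values

$$\kappa\sqrt E-W\sin^2\theta/\sqrt E,\qquad\kappa=1-\tfrac32\delta,\quad\kappa=1+\tfrac12\delta.$$

Each is the angular velocity for $y''+(\kappa^2E-\kappa W)y=0$, with $\tan\theta=\kappa\sqrt E\,y/y'$. By (5), the coefficient $\kappa^2E-\kappa W$ exceeds $\lambda_n^D-W$ in the first case and is less than $\lambda^N_{n+1}-W$ in the second. Sturm comparison therefore shows that such a channel maps $\Sigma_j$ into the interior of $\Sigma_{j+n}$.

For $f=0$ it follows that $(-1)^n$ times the monodromy matrix has positive entries and that solutions gain $n$ zeros per period. Hence $E$ lies in the $n$th gap.

*(ii) Attenuation.* Let $Y=|w'|+g|w|$, so that $A\le Y\le(1+g^2/E)^{1/2}A$. On a barrier, $|Qw|+g|w'|\ge|Q|Y/g$ because $|Q|\le g^2$. Also $f|w'|\le|ww'|Y/g$. Equation (7) then gives

$$\frac{Y'}Y\ge\frac{|Q|}g\quad\text{if }ww'\ge0,\qquad\frac{Y'}Y\le-\frac{|Q|}g-\frac{\beta(w^2)'}{2g}\quad\text{if }ww'<0.\tag{9}$$

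In a channel where $f\le r$, Eq. (8) gives $|A'|/A\le W/(2\sqrt E)+3\delta\sqrt E/2$.

Suppose that $|w|$ decreases across a barrier, in either direction, from an endpoint $x_*$ at which $w^2\le r_1$. Suppose also that $f\le r$ in the channel on the far side. Since $\beta r_1\le\Lambda\sqrt E$, these estimates yield $A\le\tau A(x_*)$ throughout that channel.

*(iii) Peak intensity.* Suppose that $ww'\ge0$ on the barrier just left of $I_0$. Let $x_1\in I_0$ be a critical point with $|w(x_1)|=M=\max_{[-\ell,x_1]}|w|>0$. We claim that

$$A(-\ell)\le\sqrt E\,M,\qquad M^2\le r_1.\tag{10}$$

By (8), $A$ is nondecreasing from $-\ell$ to the first critical point, which proves the first inequality. Together with (9) it gives $|w(\ell-\pi)|\le\tau\sqrt E\,M/g\le M/10$.

We may take $w(x_1)=M$. Put $f_1=\min(M^2,2r_1)$. Since $w''(x_1)\le0$, we have $\alpha f_1\le E$.

Let $x_0$ be the last zero of $w$ in $[\ell-\pi,x_1]$, or $x_0=\ell-\pi$ if there is none. Then $w'(x_0)\ge0$ and $0\le w(x_0)\le M/10$. With $F(t)=\int_0^t\min(s^2,2r_1)\,ds$, integration of (7) gives

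$$\beta\,[F(M)-F(w(x_0))]=-w'(x_0)+\int_{x_0}^{x_1}(Q-\alpha f)w\,dx\le JM.$$

Convexity gives $F(M/10)\le F(M)/10$, and $F(M)\ge Mf_1/3$. Hence $\beta f_1\le10J/3\le\Lambda\sqrt E$. The two bounds show that $f_1\le r_1$, which proves (10).

*(iv) Shooting.* Fix an integer $L\ge1$ and put $X=L\pi+\ell$. Solve (7) with $w(-X)=0$, $w'(-X)=s>0$, and $\theta(-X)=0$. By (i), $ww'\ge0$ on all barriers left of $I_0$, and $\theta(-\ell)\in\Sigma_{Ln}$.

For small $s$ we have $w^2\le r$ on $I_0$, so $\theta(X)\in\Sigma_{(2L+1)n}$.

If $w'$ vanishes in $I_0$, then (iii) gives $A^2\le Er_1$ at its first zero there. Because $f$ is bounded, Gronwall's inequality then bounds $s$. For large $s$, therefore, $w'$ has no zero in $I_0$ and $\theta$ stays in $\Sigma_{Ln}$ across $I_0$. In that case $\theta(X)\in\Sigma_{2Ln}$.

By continuity, some $s$ gives $\theta(X)=(2Ln+m+\frac34)\pi$. This angle lies in no sector $\Sigma_j$, so by (i) $ww'<0$ on every barrier between $I_0$ and $X$. Each channel there advances the two sectors adjacent to $\theta$ by $n$. Hence $\theta(\ell)$ lies between $\Sigma_{Ln+m}$ and $\Sigma_{Ln+m+1}$, and $w$ has $m$ zeros in $I_0$.

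*(v) Removal of the truncation.* For this solution, $M=\max_{I_0}|w|$ is attained at a critical point. By (i) and (iii), $r<M^2\le r_1$. Between the last critical point in $I_0$ and $\ell$ we have $ww'<0$, so (8) gives $A'\le\beta w^2|w'|$. Thus

$$A(\ell)\le\sqrt E\,M+\beta M^3/3\le(1+\Lambda/3)\sqrt{Er_1}.$$

By (10), $A(-\ell)$ obeys the same bound. Applying (ii) outward in both directions gives

$$\max_{I_j}A\le\tau^{|j|}(1+\Lambda/3)\sqrt{Er_1},\qquad0<|j|\le L.\tag{11}$$

At each step, (6) and (11) imply $w^2<\delta r_1/\Lambda\le r$ on $I_j$, so the induction continues. On the barriers $|w|$ is monotone and hence at most $M$. The truncation is therefore inactive, and $w$ solves (3) on $[-X,X]$.

The bounds (9)–(11) are independent of $L$. As $L\to\infty$, a subsequence converges locally in $C^1$ to an exponentially decaying solution of (3). It satisfies $r\le\max_{I_0}w^2\le r_1$, while $w^2<r$ in all other channels. Moreover $w(\pm\ell)\neq0$, since otherwise monotonicity would force $w=0$ on a whole barrier. All zeros are simple, so their number in $I_0$ remains $m$. ∎

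*Proof of Theorem 1.* (a) Take $E=3g/2$, $\ell^2=3/g$, $\delta=1/20$, and $\Lambda=7.2$. Since $\sin^2x\ge x^2-x^4/3$ and $g\ge8$,

$$\tfrac78g^2x^2\le W\le g^2x^2\quad\text{on }I_0.$$

In particular $W(\ell)>E$. The trial function $\cos(\pi x/2\ell)$ gives

$$\lambda_1^D\le(\pi^2/12+1-6/\pi^2)\,g<1.22\,g<(0.925)^2E.$$

For the Neumann bound let $\omega=0.54g$. Take $\psi=x\exp(-\omega x^2/2)$ on $[0,\omega^{-1/2}]$, continued as a constant up to $\ell$. This function is $C^1$ and satisfies $-\psi''+W\psi\ge1.62\,g\psi$ on both pieces. The second Neumann eigenfunction is odd and may be taken positive on $(0,\ell]$. Multiplying by it and integrating by parts gives $\lambda_2^N\ge1.62\,g>(1.025)^2E$. This proves (5).

The same bounds on $W$ give $J\le2\sqrt{8E/7}<2.14\sqrt E$, so $\Lambda$ is admissible. They also give

$$\frac1{2\sqrt E}\int_{I_0}W\,dx\le\sqrt2,\qquad S=\pi\Big(\frac{g^2}2-E\Big)+\int_{I_0}Q\,dx\ge\frac\pi2g(g-3)+\sqrt{3g}.$$

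Since $3\delta\ell\sqrt E<0.32$ and $\Lambda\sqrt E/(2g)<4.41/\sqrt g$, we obtain

$$\tau\le\sqrt{1+2g/3}\;\exp\left[1.74+\frac{2.68}{\sqrt g}-\frac\pi2(g-3)\right].$$

The right side decreases with $g$ and is less than $0.015$ at $g=8$. Hence $\tau^2\Lambda(1+\Lambda/3)^2<0.02<\delta$, which proves (6).

(b) Take $\ell=t_0/\sqrt g$ and $t=\sqrt g\,x$. As $g\to\infty$, the ratios $\lambda_n^D/g$ and $\lambda_{n+1}^N/g$ tend to the corresponding eigenvalues of $-d^2/dt^2+t^2$ on $[-t_0,t_0]$. These tend to $2n-1$ and $2n+1$ as $t_0\to\infty$. Fix $t_0$ large and $\delta$ small. Then $W(\ell)\ge E$ and (5) hold for all large $g$, uniformly in the stated range of $E$.

Since $J\le2\ell E$, we can choose $\Lambda$ independent of $g$. The exponent in (4) equals $-\pi g/2+O(1)$, so $\tau\to0$ and (6) holds. The $n$ solitons differ in the number of zeros in their strongest channel. ∎

We now turn to the disappearance of solitons. Move the origin to a maximum of $W$, and rescale $w$ to a function $y$ obeying

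$$y''+Qy=na\,y^3+d\,y^2y',\qquad d=\frac{n\beta}{\alpha+n\beta},\quad a=1-d.$$

The variable $h=(y'-dy^3/4)/n$ converts this equation exactly into

$$h'=-\frac Qny+ay^3+\frac{d^2}{16n}y^5+\frac d4y^2h,\qquad y'=nh+\frac d4y^2y.\tag{12}$$

This substitution is the differential form of a nonlocal transformation known for Liénard oscillators [11]. Here it splits diffusion into a quintic defocusing term and a radial expansion of the phase plane.

Let $\Psi(x)$, with $\Psi(0)=I$, be the fundamental matrix of the linear part of (12). Since $Q$ is even, $(-1)^n\Psi(\pi)$ has equal diagonal entries, and in the $n$th gap these exceed one. Its lower left entry is positive there and vanishes at the Dirichlet eigenvalue $E_n^-$. Its determinant is one, so

$$(-1)^n\Psi(\pi)=e^{\pi K},\qquad K=\begin{pmatrix}0&k_1\\k_2&0\end{pmatrix},\qquad k_1,k_2>0.$$

Put $k=\max(k_1,k_2)$ and introduce Floquet coordinates $z=(u,v)$ by $(h,y)^{\mathsf T}=\Psi(x)e^{-xK}z$. Then $y=\phi_1(x)u+\phi_2(x)v$ with $\phi_i(x+\pi)=(-1)^n\phi_i(x)$. The change preserves area, and with $\nabla^\perp=(\partial_v,-\partial_u)$ Eq. (12) becomes

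$$z'=\nabla^\perp\Big(H_2+\frac a4y^4+\frac{d^2}{96n}y^6\Big)+\frac d4y^2z,\qquad H_2=\frac{k_1v^2-k_2u^2}2.\tag{13}$$

Write $P=\langle y^2\rangle/4$ and $H_4=\langle y^4\rangle/4\ge4P^2$, where brackets denote the average over a period at fixed $z$.

**Proposition 2.** *Suppose that $k\le C_0$, $|\phi_i|\le C_0$, and $P\ge|z|^2/C_0$. There are $\sigma,\rho_0\in(0,1]$, depending only on $N$ and $C_0$, such that no soliton exists if*

$$\rho\equiv\frac{\sqrt{kk_2}}{\gamma}\le\min(\rho_0,d^{1/N}),\qquad\text{where }\gamma=a+\sigma d\sqrt{k_2/k}.\tag{14}$$

*Proof.* Below, $c$, $C$, and $z_0$ denote positive constants that depend only on $N$ and $C_0$.

*(i) Averaging.* We use the standard normal form procedure [12]. On homogeneous polynomials of a fixed degree, the operator $\mathcal L=Kz\cdot\nabla$ has real spectrum. Hence $\|(2ij+\mathcal L)^{-1}\|\le C/|j|$ for integers $j\ne0$. By Fourier series, the equation $(\partial_x+\mathcal L)\chi=\mathcal F-\langle\mathcal F\rangle$ has a $\pi$-periodic solution for every such polynomial $\mathcal F$ with continuous $\pi$-periodic coefficients. The coefficients of $\chi$ and $\partial_x\chi$ are bounded by $C$ times the supremum of those of $\mathcal F$.

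Successive canonical changes generated by such $\chi$ remove the $x$ dependence from $H_2+ay^4/4$ through degree $2N+4$. The rest of the vector field (13) keeps the form $dy^2z/4+O(d|z|^5)$. A last change $z\mapsto(1+d\chi)z$, with $\mathcal F=y^2/4$, replaces $y^2/4$ by $P$. All these changes differ from the identity by $O(|z|^3)$. In the new coordinates, for $|z|\le z_0$,

$$z'=\nabla^\perp H+dPz+\mathcal R,\qquad|\mathcal R|\le C(d+|z|^{2N})|z|^5.\tag{15}$$

Here $H=H_2+aH_4+aH_*$, and $H_*$ is an $x$-independent polynomial with bounded coefficients and no terms of degree below six.

*(ii) A trapping region.* Define

$$V=H+\nu_1H_4+\nu_2uv,\qquad\nu_1=\sigma d\sqrt{k_2/k},\quad\nu_2=\sigma dk_2/\gamma.$$

Then $\gamma=a+\nu_1$ and $0<\nu_2\le\sqrt{kk_2}$. Whether $k=k_1$ or $k=k_2$, this implies $\nu_2|uv|\le k_1v^2/4+k_2|z|^2$. After decreasing $z_0$ we therefore have

$$V\ge\tfrac14k_1v^2-\tfrac32k_2|z|^2+c\gamma|z|^4.$$

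On $\Omega=\{|z|\le z_0,\ V\le0\}$ it follows that $k_1v^2\le6k_2|z|^2$ and

$$|z|^2\le Ck_2/\gamma\le C\rho,\qquad|\nabla V|\le C\sqrt{kk_2}\,|z|=C\gamma\rho|z|.\tag{16}$$

For small $\rho_0$, the set $\Omega$ lies strictly inside the disk $|z|\le z_0$.

We estimate $V'$ at a point $z\ne0$ of $\Omega$ where $V=0$. Put $G=k_1v^2+k_2u^2$, so that $|Kz|^2\le kG$ and $k_2u^2\le G$. Then

$$\begin{aligned}
z\cdot\nabla V&=z\cdot\nabla V-2V=2\gamma H_4+O(a|z|^6)\ge c\gamma|z|^4,\\
\nabla H_4\cdot\nabla^\perp H&\ge-C\sqrt{kG}\,|z|^3-Ca|z|^8,\\
\nabla(uv)\cdot\nabla^\perp H&\ge G-Ca|u||z|^3-Ca|z|^6.
\end{aligned}$$

The last line uses the positivity of the coefficient of $v^4$ in $H_4$. By (14)–(16), each of $\nu_1a|z|^8$, $\nu_2a|z|^6$, and $|\nabla V||\mathcal R|$ is at most $Cd\gamma\rho|z|^6$. Adding the contributions and completing the square gives

$$\frac{V'}d\ge\frac{\sigma k_2G}\gamma-C\sigma\sqrt{k_2G}\,|z|^3+(c-C\rho)\gamma|z|^6\ge\Big(c-C\rho-\frac{C^2\sigma}4\Big)\gamma|z|^6.$$

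This is positive when $\sigma$ and $\rho_0$ are small. Thus a solution that lies in $\Omega$ with $V<0$ at some $x$ does so for all smaller $x$.

*(iii) Contradiction.* The origin is a saddle. By the stable manifold theorem, a soliton approaches it along the direction $\pm(\sqrt{k_1},-\sqrt{k_2})$ as $x\to+\infty$, and along $\pm(\sqrt{k_1},\sqrt{k_2})$ as $x\to-\infty$. Since $H_2$ vanishes in both directions, $V=\nu_2uv+o(|z|^2)$ on both tails. Hence $V<0$ on the right tail and $V>0$ on the left tail, contrary to (ii). ∎

*Proof of Theorem 2.* (a) Let $\varepsilon=g^2/n$. Both gap edges lie in $[n^2,n^2+g^2]$, so $|Q-n^2|\le g^2$. By Gronwall's inequality, $\Psi$ differs from a rotation by $O(\varepsilon)$ on $[0,\pi]$. Hence

$$k=O(\varepsilon),\qquad(\phi_1,\phi_2)=(\sin nx,\cos nx)+O(\varepsilon),$$

uniformly in $n$ and across the gap. For small $\varepsilon$, Proposition 2 therefore applies with an absolute constant $C_0$.

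Since $a+d=1$, we have $\gamma\ge\sigma\sqrt{k_2/k}$, so $\rho\le k/\sigma=O(\varepsilon)$ for all $\mu$. Since $\beta/\alpha=2\pi\mu/T\ge\varepsilon^N$, we have $d\ge\varepsilon^N/2$. Condition (14), with $N+1$ in place of $N$, holds once $\varepsilon$ is small enough.

(b) The matrix $K$ and the functions $\phi_i$ extend continuously to $E=E_n^-$. There $\phi_1$ is the Dirichlet eigenfunction and $\phi_2(0)=1$, so the two are linearly independent and $P$ is positive definite. Thus one constant $C_0$ serves for all nearby $E$.

The matrix $\Psi(\pi)$ is smooth in $E$, so $k_2\le C(E-E_n^-)$ and $\rho\le C(E-E_n^-)^{1/2}/a$. Condition (14), with $2N$ in place of $N$, holds if $E-E_n^-\le ca^2d^{1/N}$. For a fixed lattice and gap, $a$ is comparable to $1/(1+\mu)$ and $d$ to $\mu/(1+\mu)$, which gives the claim. ∎

The solitons of Theorem 1 have peak intensity between $r$ and $r_1$, which is of order $1/\mu$ for large $\mu$. Strong nonlocality therefore does not require the high intensities at which saturation would invalidate Eq. (1). Their tails fall off at least as fast as $\tau^{|j|}$ with the channel number $j$, whatever the value of $\mu$.

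Our results concern existence and do not address stability. The bound $g\ge8$ is sufficient but not optimized, and we have not evaluated $\varepsilon_N$. The depths $p=3$ and $p=10$ studied in [7] lie below the range of Theorem 1(a), so the theorem does not conflict with those computations. It shows that the threshold found there does not persist at all depths. The smallest depth at which it disappears remains to be found.
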